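# Estimate the next sample: a short proof of the innovation-based sampling theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Ephremides and Pappas sample a Wiener process whenever it passes its recorded maximum or minimum by $\delta$. They determine the directions, times and rate of the samples, the minimum mean-square error (MMSE) estimator, and the errors of its affine and exponential approximations. We give a short proof of all these results, with no stochastic calculus and no quoted formulas for exit from an interval. The error in estimating the current value equals the error in estimating the *next sample*, minus a constant, and the next sample has only two possible values. We also prove an exact formula for the asymptotic MMSE gain, which they obtained only numerically.

## 1. The theorem

Let $W$ be a standard Wiener process with filtration $(\mathcal F_t)$, and fix $\delta>0$. Put $S_0=0$. Let $M_n$ and $m_n$ be the maximum and minimum of $W_{S_0},\dots,W_{S_n}$, and define
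$$S_{n+1}=\inf\{t>S_n: W_t\notin(m_n-\delta,\,M_n+\delta)\},\qquad T_n=S_{n+1}-S_n .$$
For $n\ge1$, let $D_n=+1$ if sample $n$ is a new maximum and $D_n=-1$ if it is a new minimum. Let $N_t$ count the samples in $(0,t]$, and let $\mathcal H_n=\sigma(S_k,W_{S_k}:k\le n)$. Suppressing the index $n$, write
$$\alpha=W_{S_n}-m_n+\delta,\qquad \beta=M_n+\delta-W_{S_n},\qquad L=\alpha+\beta,\qquad \gamma=\alpha\beta .$$

A *correction* $f$, which may depend on $\mathcal H_n$, defines the estimator $\hat W_t=W_{S_n}+f(t-S_n)$ on $[S_n,S_{n+1})$. Its error and average error are
$$\mathsf{MSE}_n(f)=\mathbb E\Big[\int_{S_n}^{S_{n+1}}(W_t-\hat W_t)^2dt\,\Big|\,\mathcal H_n\Big],\qquad \bar{\mathcal J}_n=\frac{\sum_{k<n}\mathbb E\,\mathsf{MSE}_k}{\mathbb E S_n}.$$
Zero-order hold (ZOH) is $f=0$. The *gain* of an estimator is $\lim_n(1-\bar{\mathcal J}_n/\bar{\mathcal J}_n^{\rm ZOH})$.

The main result of [1] is spread over its Theorems 1–6. We prove all six, with the same numbering.

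**Theorem (Luo, Ephremides and Pappas).**

**1. Directions.** The sequence $(D_n)_{n\ge1}$ is a Markov chain, with $\mathbb P(D_{n+1}=-D_n\mid D_1,\dots,D_n)=1/(n+2)$.

**2. Times.** The $T_n$ are independent. For $s\ge0$ and $\theta=\frac\delta2\sqrt{2s}$,
$$\mathcal L_n(s):=\mathbb Ee^{-sT_n}=\frac{\cosh n\theta}{\cosh (n+2)\theta},\qquad \mathbb Ee^{-sS_n}=\frac{\cosh\theta}{\cosh n\theta\,\cosh(n+1)\theta}.$$
Moreover,
$$\mathbb ET_n=(n+1)\delta^2,\qquad \operatorname{Var}T_n=\frac{(n+1)((n+1)^2+1)}3\delta^4,$$
$$\mathbb ES_n=\frac{n(n+1)}2\delta^2,\qquad \operatorname{Var}S_n=\frac{n(n+1)(n(n+1)+2)}{12}\delta^4 .$$

**3. Rate.** With $Q$ the Gaussian tail function,
$$\mathbb EN_t=4\sum_{k\ge1}Q(k\delta/\sqrt t)=\delta^{-1}\sqrt{8t/\pi}+O(1).$$
Hence $\mathbb EN_t/t=\delta^{-1}\sqrt{8/(\pi t)}+O(1/t)\to0$.

**4. MMSE estimator.** The estimator $\mathbb E[W_t\mid\mathcal H_n,\ T_n>t-S_n]$ has correction
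$$f(u)=\frac{\int_{-\alpha}^{\beta}w\,p(u,w)\,dw}{\int_{-\alpha}^{\beta}p(u,w)\,dw}\qquad(u>0),$$
where
$$p(u,w)=\frac2L\sum_{k\ge1}\sin\frac{k\pi\alpha}L\,\sin\frac{k\pi(w+\alpha)}L\,e^{-k^2\pi^2u/(2L^2)} .$$
Under deviation-based sampling, which samples when $|W_t-W_{S_n}|$ reaches $\delta$, the MMSE estimator is ZOH.

**5. Affine corrections.** For $f(u)=c+bu$,
$$\mathsf{MSE}_n=\mathcal E_0+\mathcal E_1c+\mathcal E_2c^2+\mathcal E_3cb+\mathcal E_4b+\mathcal E_5b^2,$$
where
$$\mathcal E_0=\frac{\gamma(L^2-3\gamma)}6,\qquad \mathcal E_1=\frac{2\gamma(\alpha-\beta)}3,\qquad \mathcal E_2=\gamma,$$
$$\mathcal E_3=\frac{\gamma(L^2+\gamma)}3,\qquad \mathcal E_4=\frac{\gamma(\alpha-\beta)(7L^2+6\gamma)}{45},\qquad \mathcal E_5=\frac{L^2\mathcal E_3}5+\frac{\gamma^3}{45}.$$
The minimizer is
$$c^*=\frac{\mathcal E_3\mathcal E_4-2\mathcal E_5\mathcal E_1}{4\mathcal E_2\mathcal E_5-\mathcal E_3^2},\qquad b^*=\frac{\mathcal E_3\mathcal E_1-2\mathcal E_2\mathcal E_4}{4\mathcal E_2\mathcal E_5-\mathcal E_3^2}.$$

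**6. Exponential corrections.** Fix $\rho>0$, and put $c=(\beta-\alpha)/2$, $r=\rho/L^2$ and $q=\sqrt{2r}$. For $f(u)=c(1-e^{-ru})$ we have $\mathsf{MSE}_n=\mathcal E_0-2Ac+Bc^2$, where
$$A=\frac{\gamma(\beta-\alpha)}3-\frac{\alpha\sinh\beta q-\beta\sinh\alpha q}{r\sinh Lq},\qquad B=\gamma+\frac{4\mathcal L_n(r)-\mathcal L_n(2r)-3}{2r}.$$
Moreover, $\bar{\mathcal J}_n=\frac12h(\rho)n^2\delta^2+O(n\delta^2)$ and the gain is $1-6h(\rho)$, where
$$h(\rho)=\frac1{12}+\frac1\rho-\frac{\coth\sqrt{\rho/2}}{\sqrt{2\rho}}+\frac{\tanh\sqrt\rho}{4\sqrt\rho}.$$

## 2. Previous work and what is new

The only previous proof of the theorem that I know is in [1]. It quotes the Laplace transforms of the exit time and the series for the killed density (see [2]). For parts 5 and 6, which are the longest, it applies Itô's formula separately to $W_u^m$, $uW_u$, $uW_u^3$ and $e^{-ru}W_u$. It also needs a lemma on stopped stochastic integrals.

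Several ingredients are older.

- Optional stopping of exponential and polynomial martingales is the textbook approach to exit from an interval [3, 4]. Lemma 1 below is classical, and we prove it for completeness.
- Imhof [5] found the transform $\operatorname{sech}^2(\ell\sqrt{s/2})$ of the time at which the Brownian range reaches $\ell$. This is the continuous analogue of part 2. Chong, Cowan and Holst [6] study such times through ruin problems.
- The description of the MMSE estimator by conditioning on silence appears in Rabi, Moustakides and Baras [7].
- Sun, Polyanskiy and Uysal [8] use the martingale $\int_0^tW_s^2ds-tW_t^2+t^2/2$. It gives the case $f=0$ of our Lemma 2.

This paper makes three contributions.

1. **One identity handles every correction.** Lemma 2 expresses the error through the time and value of the next sample alone. Its proof is a single use of optional stopping. It replaces all the stochastic calculus in [1], and leaves only polynomials and exponentials in $u$ to integrate.
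2. **Centring the window shortens the remaining calculations.** The transform, mean and variance of $S_n$ become one telescoping sum. The function $h$, obtained in [1] from four asymptotic expansions and a hyperbolic identity, becomes one derivative.
3. **The MMSE gain is determined exactly.** The figure $82.14\%$ in [1] is numerical. Proposition 3 proves that the limit exists and gives a formula for it.

For parts 1 and 3 the arguments of [1] are already short, and ours use the same ideas.

Beyond elementary measure theory, we use only the strong Markov property, the reflection principle, optional stopping, and uniqueness for Fourier coefficients and Laplace transforms. No result of [1] is assumed.

## 3. Centring, and two lemmas

By continuity, each sample lengthens $[m_n,M_n]$ by exactly $\delta$ and lies at the end that it has just moved. Thus $M_n-m_n=n\delta$. With the convention $D_0=1$, put
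$$X_u=W_{S_n+u}-\frac{m_n+M_n}2,\qquad x=D_n\frac{n\delta}2,\qquad a=\frac{(n+2)\delta}2,\qquad \tau=T_n .$$
By the strong Markov property, given $\mathcal F_{S_n}$, the process $X$ is a Wiener process started at $x$. The time $\tau$ is its exit time from $(-a,a)$, and
$$X_\tau=aD_{n+1},\qquad \alpha=a+x,\qquad\beta=a-x,\qquad L=2a,\qquad\gamma=a^2-x^2 .$$
Probabilities and expectations involving $X$ or $\tau$ refer to this conditional law. It depends on the past only through $x$, so it is also the conditional law given $\mathcal H_n$.

An increment of size at least $2a$ forces an exit, so $\mathbb P(\tau>k)\le\mathbb P(|W_1|<2a)^k$ for integers $k\ge 1$. Hence $\tau$ has an exponential moment, and by induction every $S_n$ is finite.

**Lemma 1.**

(a) For $s>0$ and $q=\sqrt{2s}$,
$$\mathbb Ee^{-s\tau}=\frac{\cosh xq}{\cosh aq},\qquad \mathbb E[X_\tau e^{-s\tau}]=\frac{a\sinh xq}{\sinh aq}.$$

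(b) We have
$$\mathbb E\tau=\gamma,\qquad \mathbb E\tau^2=\frac{\gamma(L^2+\gamma)}3,\qquad \mathbb E\tau^3=\frac{\gamma(3L^4+3L^2\gamma+\gamma^2)}{15},$$
$$\mathbb EX_\tau=x,\qquad \mathbb E[X_\tau\tau]=\frac{x\gamma}3,\qquad \mathbb E[X_\tau\tau^2]=\frac{x\gamma(L^2+3\gamma)}{45}.$$

(c) For $u>0$, we have $\mathbb P(X_u-x\in dw,\ \tau>u)=p(u,w)\,dw$ on $(-\alpha,\beta)$.

*Proof.* For $z\in\mathbb C$ and $u<\infty$, optional stopping gives Wald's identity
$$\mathbb E\exp\big(zX_{u\wedge\tau}-\tfrac12z^2(u\wedge\tau)\big)=e^{zx}.\tag{1}$$
By dominated convergence, it also holds for $u=\infty$ if $z$ is real or $|z|$ is small.

(a) Take $u=\infty$. Add and subtract the cases $z=\pm q$, and use $X_\tau=\pm a$.

(b) Take $u=\infty$ and compare coefficients of $z^k/k!$ for $1\le k\le6$. The exponential moment justifies this. Since $X_\tau^2=a^2$, we get two triangular systems:
$$\begin{aligned}
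x&=\mathbb EX_\tau, & x^2&=a^2-\mathbb E\tau,\\
x^3&=a^2x-3\mathbb E[X_\tau\tau], & x^4&=a^4-6a^2\mathbb E\tau+3\mathbb E\tau^2,\\
x^5&=a^4x-10a^2\mathbb E[X_\tau\tau]+15\mathbb E[X_\tau\tau^2],\quad & x^6&=a^6-15a^4\mathbb E\tau+45a^2\mathbb E\tau^2-15\mathbb E\tau^3 .
\end{aligned}\tag{2}$$
Solve each column downwards, using $x^2=a^2-\gamma$ and $4a^2=L^2$.

(c) Take $z=i\omega$ with $\omega=k\pi/L$, multiply (1) by $e^{i\omega a}$, and take imaginary parts. Since $\sin\omega(X_\tau+a)=0$,
$$\mathbb E[\sin\omega(X_u+a);\ \tau>u]=e^{-\omega^2u/2}\sin\omega\alpha .$$
The series $p(u,\cdot)$ converges uniformly, so by orthogonality the two sides of (c) have the same sine coefficients. These determine a finite signed measure on an open interval: extend it oddly and use uniqueness of Fourier coefficients. ∎

Let $Y=X_\tau-x=W_{S_{n+1}}-W_{S_n}$ be the step to the next sample.

**Lemma 2 (estimate the next sample).** For every measurable correction $f$,
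$$\mathsf{MSE}_n(f)=\mathbb E\int_0^\tau\big(Y-f(u)\big)^2du-\tfrac12\mathbb E\tau^2 .$$

*Proof.* Fix $u$. The process $Z_t=(X_t-x-f(u))^2-t$ is a martingale, and $|Z_{t\wedge\tau}|\le\text{const}+\tau$. So $\mathbb EZ_{u\wedge\tau}=\mathbb EZ_\tau$. These two variables agree on $\{\tau\le u\}$, and therefore
$$\mathbb E\big[(X_u-x-f(u))^2;\ \tau>u\big]=\mathbb E\big[(Y-f(u))^2;\ \tau>u\big]-\mathbb E[\tau-u;\ \tau>u].$$
Integrate over $u\ge0$, applying Tonelli's theorem to each term. ∎

## 4. Proof of the theorem

**Part 1.** The identity $\mathbb EX_\tau=x$ says that $\mathbb E[D_{n+1}\mid\mathcal F_{S_n}]=\frac n{n+2}D_n$. So, given the whole past, a reversal has probability $\frac12(1-\frac n{n+2})=\frac1{n+2}$.

**Part 2.** By Lemma 1(a), $\mathbb E[e^{-sT_n}\mid\mathcal F_{S_n}]=\cosh n\theta/\cosh(n+2)\theta$. This is not random, so $T_n$ is independent of $(T_0,\dots,T_{n-1})$.

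By Lemma 1(b), $\mathbb E\tau=a^2-x^2$ and $\operatorname{Var}\tau=\frac23(a^4-x^4)$. Thus the log-transform, mean and variance of $T_n$ each have the form $F(n+2)-F(n)$, with
$$F(k)=-\log\cosh k\theta,\qquad F(k)=\frac{\delta^2k^2}4,\qquad F(k)=\frac{\delta^4k^4}{24},$$
respectively. All three quantities add over independent summands, and $F(0)=0$. For $S_n$ they therefore telescope to $F(n+1)+F(n)-F(1)$. These are the six stated formulas.

**Part 3.** The lattice points visited by time $S_n$ are those in $[m_n,M_n]$. So the samples counted by $N_t$ are exactly the first visits to the nonzero points of $\delta\mathbb Z$. By reflection, $k\delta$ is visited by time $t$ with probability $2Q(|k|\delta/\sqrt t)=\mathbb P(|W_t|\ge|k|\delta)$. Summing over $k\ne0$ gives
$$\mathbb EN_t=4\sum_{k\ge1}Q(k\delta/\sqrt t)=2\,\mathbb E\big\lfloor|W_t|/\delta\big\rfloor .$$
This is within $2$ of $2\mathbb E|W_t|/\delta=\delta^{-1}\sqrt{8t/\pi}$.

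**Part 4.** Given $\mathcal H_n$, the age $u=t-S_n$ is fixed and $W_t-W_{S_n}=X_u-x$. By Lemma 1(c), the density of this variable given $\tau>u$ is proportional to $p(u,\cdot)$. Its mean is the stated correction. Deviation-based sampling is the same exit problem with $x=0$ and $a=\delta$, where the symmetry $X\mapsto-X$ makes the mean zero.

**Part 5.** Put $f(u)=c+bu$ in Lemma 2 and integrate the polynomial in $u$:
$$\mathsf{MSE}_n=\mathbb E\Big[(Y-c)^2\tau-b(Y-c)\tau^2+\tfrac13b^2\tau^3-\tfrac12\tau^2\Big].$$
So $\mathcal E_2=\mathbb E\tau$, $\mathcal E_3=\mathbb E\tau^2$ and $\mathcal E_5=\frac13\mathbb E\tau^3$, which are given by Lemma 1(b). Since $Y=X_\tau-x$ and $Y^2=a^2+x^2-2xX_\tau$, the same lemma gives
$$\mathcal E_0=\mathbb E[Y^2\tau]-\tfrac12\mathbb E\tau^2=\frac{\gamma(L^2-\gamma)}3-\frac{\gamma(L^2+\gamma)}6,$$
$$\mathcal E_1=-2\mathbb E[Y\tau]=\frac{4x\gamma}3,\qquad \mathcal E_4=-\mathbb E[Y\tau^2]=\frac{x\gamma(14L^2+12\gamma)}{45}.$$
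As $2x=\alpha-\beta$, these are the stated values.

The quadratic part $\mathbb E\int_0^\tau(c+bu)^2du$ is positive definite because $\tau>0$. The unique minimizer therefore solves $2\mathcal E_2c+\mathcal E_3b=-\mathcal E_1$ and $\mathcal E_3c+2\mathcal E_5b=-\mathcal E_4$. Cramer's rule gives $(c^*,b^*)$.

**Part 6.** Put $f(u)=c(1-e^{-ru})$ in Lemma 2, integrate in $u$, and use $\mathbb EY=0$. This gives $\mathsf{MSE}_n=\mathcal E_0-2Ac+Bc^2$ with
$$A=\mathbb E[Y\tau]+\frac{\mathbb E[Ye^{-r\tau}]}r,\qquad B=\mathbb E\Big[\tau+\frac{4e^{-r\tau}-e^{-2r\tau}-3}{2r}\Big].$$
These are the stated values, because $\mathbb E[Y\tau]=\gamma(\beta-\alpha)/3$ and, by Lemma 1(a),
$$\mathbb E[Ye^{-r\tau}]=\frac{a\sinh xq}{\sinh aq}-\frac{x\cosh xq}{\cosh aq}=\frac{\beta\sinh\alpha q-\alpha\sinh\beta q}{\sinh Lq}.$$

For the asymptotics, note that $c=-x$, so $Y-f(u)=X_\tau-xe^{-ru}$. The equation for $x^4$ in (2) reads
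$$a^2\mathbb E\tau-\tfrac12\mathbb E\tau^2=\tfrac16(a^4-x^4).\tag{3}$$
Put $y=|x|/a=1-\frac2{n+2}$ and $\kappa=aq=\sqrt{\rho/2}$. Lemma 2, Lemma 1(a) and (3) give $\mathsf{MSE}_n=a^4\Phi(y)$, where
$$\Phi(y)=\frac{1-y^4}6-\frac{8y}\rho\Big(y-\frac{\sinh\kappa y}{\sinh\kappa}\Big)+\frac{2y^2}\rho\Big(1-\frac{\cosh(y\sqrt\rho)}{\cosh\sqrt\rho}\Big).$$
The function $\Phi$ is smooth and does not depend on $n$. Each of its three terms vanishes at $y=1$, and
$$\Phi'(1)=-\frac23-\frac8\rho(1-\kappa\coth\kappa)-\frac{2\tanh\sqrt\rho}{\sqrt\rho}=-8h(\rho).$$
Since $a(1-y)=\delta$, Taylor's theorem gives
$$\mathsf{MSE}_n=8h(\rho)a^3\delta+O(a^2\delta^2)=h(\rho)n^3\delta^4+O(n^2\delta^4).$$
Summing and dividing by $\mathbb ES_n$ gives the formula for $\bar{\mathcal J}_n$. The ZOH error is $\mathcal E_0=\frac16n^3\delta^4+O(n^2\delta^4)$, so the gain is $1-6h(\rho)$. ∎

## 5. The exact MMSE gain

This section is not needed for the theorem.

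**Proposition 3.** The gain of the MMSE estimator exists and equals
$$\frac12+\frac{12}{\pi^2}\int_0^\infty\frac{\big(\sum_{k\text{ even}}e^{-k^2v}\big)^2}{\sum_{k\text{ odd}}e^{-k^2v}}\,dv,$$
where both sums run over positive integers.

*Proof.* As at the end of part 6, if $\mathsf{MSE}_n/(n^3\delta^4)\to C$, then the gain is $1-6C$. At each age the MMSE error is a conditional variance, so
$$\mathsf{MSE}_n=\mathbb E\int_0^\tau X_u^2\,du-\int_0^\infty\frac{\mathbb E[X_u;\ \tau>u]^2}{\mathbb P(\tau>u)}\,du .\tag{4}$$
By Lemma 2 with $f=-x$, and by (3), the first term is $(a^4-x^4)/6\sim n^3\delta^4/12$.

The second term is even in $x$, so we may take $\alpha=\delta$. Put $\varphi=\pi/(n+2)$ and $v=\pi^2u/(2L^2)$. Let $G_n(v)$ and $K_n(v)$ be the sums of $\frac{\sin k\varphi}{k\varphi}e^{-k^2v}$ over positive even and positive odd $k$, respectively. Integrating the series in Lemma 1(c) term by term gives
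$$\mathbb P(\tau>u)=\frac{4K_n(v)}{n+2},\qquad \mathbb E[X_u;\ \tau>u]=-\frac{4aG_n(v)}{n+2}.$$
The last integral in (4) is therefore
$$\frac{2(n+2)^3\delta^4}{\pi^2}\int_0^\infty\frac{G_n(v)^2}{K_n(v)}\,dv .$$

For each $v>0$, $G_n(v)$ and $K_n(v)$ converge to the even and odd sums in the statement. Call these $G(v)$ and $K(v)$. Since $|X_u|\le a$ before the exit, $|G_n|\le K_n$. Hence
$$0\le G_n^2/K_n\le K_n\le\sum_{k\ge1}e^{-k^2v},$$
and the right side has integral $\sum k^{-2}<\infty$. Dominated convergence gives
$$C=\frac1{12}-\frac2{\pi^2}\int_0^\infty\frac{G(v)^2}{K(v)}\,dv,$$
and $1-6C$ is the stated gain. ∎

Numerical evaluation of the formula gives about $0.8214$, in agreement with [1]. No error bound is claimed for this decimal.
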